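# Efimov's law for elastic atom-dimer scattering through fourth order in the interaction range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the finite-range corrections to elastic atom-dimer scattering below the breakup threshold from the three-boson Schrödinger equation with short-range two- and three-body potentials. Efimov's form of the effective-range function persists through fourth order in the range $\ell$, with an error $O[(\ell/a)^\mu]$ for every $\mu<4.465$. All logarithms are summed by an energy-dependent exponent $s$, which replaces $s_0$ and is given by an explicit convergent series. This exponent and the universal functions depend only on the two-body phase shift. The remaining short-distance information is contained in one phase, a polynomial in the energy and the dimer binding momentum. Its linear term is the shift of the three-body parameter found empirically by Kievsky and Gattobigio. The same phase governs the trimer spectrum, and we obtain in closed form the leading correction to the geometric spectrum at unitarity.

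## I. Introduction

Two bosons whose scattering length $a$ is positive and much larger than the range $\ell$ of their interaction form a shallow dimer, almost independently of the shape of the potential. Efimov showed that the scattering of a third boson from this dimer requires one more parameter, $\kappa_*$. In the zero-range limit the $s$-wave phase shift below breakup obeys [1,2]

$$ka\cot\delta=c_1(ka)+c_2(ka)\cot[s_0\ln(\kappa_*a)+\phi(ka)],\tag{1}$$

where $s_0\approx1.00624$ and $c_1,c_2,\phi$ are universal functions.

Kievsky and Gattobigio [3] compared Eq. (1) with calculations for Gaussian potentials. They found good agreement after introducing the length $a_B$, defined by the dimer energy $-\hbar^2/ma_B^2$, and a fitted shift $\kappa_*a\to\kappa_*a+\Gamma$. One value of $\Gamma$ described the excited trimer, the atom-dimer scattering length and the phase shifts.

The corrections linear in the effective range $r_s$ were studied by Efimov [4] and in effective field theory (EFT). They vanish for the trimers at unitarity [5] and require a second three-body parameter when $a$ is varied [6]. Ji, Braaten, Phillips and Platter [7] explained the shift by a logarithmic running of $\kappa_*$, with a numerically determined rate $0.351\,r_s/a$, and summed the leading logarithms (see also Ref. [8]). A power counting to all orders was formulated in Refs. [9,10], where Barford and Birse expanded the three-body force in the energy and $1/a$. Ji and Phillips computed the bosonic phase shifts numerically at second order for fixed $a$ [11]. Recent analytic work has refined the zero-range functions [12]. To our knowledge, the form taken by Eq. (1) beyond first order and leading logarithms has not been found, and the shift has not been derived for potential models with a controlled error.

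In this paper we obtain both. We set $\hbar=m=1$ and write $\gamma=1/a_B$ and $E=-\gamma^2+3k^2/4$. Under the conditions stated in Sec. II we show that

$$ka_B\cot\delta=C_1+C_2\cot\!\Big[s\ln(\kappa_*a_B)+\varphi+\Theta+O\big((\ell\gamma)^\mu\big)\Big],\tag{2}$$

$$\Theta=\sum_{1\le j+2m\le4}\theta_{jm}\,\gamma^jE^m,\tag{3}$$

for every $\mu<\nu_1=4.465\ldots$. The exponent $s$ and the functions $C_1,C_2,\varphi$ are universal. They depend only on $ka_B$, $r\gamma$ and $v\gamma^3$, where $r$ and $v$ are the two-body effective range and shape parameter. The constants $\kappa_*$ and $\theta_{jm}$ depend on the interaction, but are common to all energies and all Efimov branches. One of the $\theta_{jm}$ enters at first order, two at second, two at third and three at fourth.

Section II constructs $s$ and $\Theta$, and Sec. III derives Eq. (2). Section IV treats trimers and atom-dimer resonances. The estimates that control the errors are proved in the Appendix.

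## II. The three-boson model

We take $\ell$ as the unit of length. Let $\mathbf x_i=\mathbf r_j-\mathbf r_k$, $\mathbf y_i=(2\mathbf r_i-\mathbf r_j-\mathbf r_k)/\sqrt3$ and $\rho^2=x_i^2+y_i^2$. The Hamiltonian

$$H=-\nabla_x^2-\nabla_y^2+\sum_iV(x_i)+W\tag{4}$$

acts on symmetric states of zero angular momentum. The potentials are real and depend smoothly on the position $\gamma$ of the two-body pole. They and their $\gamma$ derivatives are bounded by $Ce^{-x}$ and $Ce^{-\rho}$, respectively. At $\gamma=0$ the pair has no bound state and has a positive zero-energy solution $f(x)\simeq1/x$. Gaussian potentials with smoothly varying strengths, as in Ref. [3], are of this type.

We use two further conditions.

(i) At $\gamma=0$, $H$ has no normalizable state at exactly $E=0$. This excludes an accidental trimer at threshold that does not belong to the Efimov series.

(ii) The variable $ka_B$ stays in a closed subinterval of $[0,2/\sqrt3)$ on which the zero-range function $c_2$ does not vanish. The published zero-range solution, $c_2\approx0.32+0.82(ka)^2-0.14(ka)^4$ [2], has no zero below breakup.

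We write $E=-\kappa^2=q^2-\gamma^2$ and $Q=|\gamma|+\kappa\ll1$. The symbol $\mu$ denotes an arbitrary number in $(4,\nu_1)$, and may be lowered slightly from one step to the next.

### A. Replacing the pair potential by a boundary condition

To measure errors we use the shells $\Omega_t=\{e^{t-1}<\rho<e^{t+1}\}$, $t=1,2,\dots$, and the ball $\Omega_0=\{\rho<e\}$, in which weights are evaluated at $\rho=1$. With $J=\sum_if(x_i)$, define

$$N_t(\Psi)^2=\int_{\Omega_t}\Big[J^2|\nabla(\Psi/J)|^2+|\Psi|^2/\rho^2\Big].\tag{5}$$

Sources $g$ are measured by the dual norm $N_t^*(g)$. In bounds on these norms, $\rho$ stands for $e^t$. An Efimov wave $\rho^{-2\pm is_0}$ has $N_t\sim1$. Appendix 1 shows that

$$N_t^*(g)^2\le C\int_{\Omega_t}|g|^2/\omega,\qquad\omega=\rho^{-2}+\rho^{-1}\sum_ie^{-x_i/2}.\tag{6}$$

At pair momentum $p$, the two-body phase shift satisfies $p\cot\delta_2=Z+O(z^3)$, where $z=p^2+\gamma^2$ and

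$$Z=-\gamma+\tfrac12rz+vz^2\equiv-\frac1a+\tfrac12r_sp^2+vp^4.\tag{7}$$

In the three-body problem $p^2$ is the operator $E+\nabla_y^2$, so that $z=\nabla_y^2+q^2$.

Let $\Phi$ solve the free equation away from the planes $x_i=0$, with only $s$-wave singularities. Near one plane it has the expansion in powers of $x$

$$\Phi=\frac{\cos px}{x}A(y)+\frac{\sin px}{px}B(y)+\sum_{l=2,4,\dots}\frac{j_l(px)}{p^l}B_l(\hat{\mathbf x},\mathbf y).\tag{8}$$

Odd $l$ are absent by Bose symmetry. We say that $\Phi$ has size $M$ in a shell if $A=O(M/\rho)$, the regular part is $O(M/\rho^2)$, and each derivative costs a factor $1/\rho$.

Let $\Delta_0(x;p^2)$ be the regular $s$-wave solution in the potential $V$ minus its asymptotic form $(\cos px+\cot\delta_2\sin px)/x$. It decays exponentially. For $l=2,4$, let $\Delta_l$ be the standing-wave solution minus its incident part $j_l(px)/p^l$. Its coefficient of $p^{2n}$ is $O(x^{2n-l-1})$ at large $x$. Truncate $\Delta_0$ after $z^2$, and $\Delta_2,\Delta_4$ after $p^4$. We define

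$$\tilde\Phi=\Phi+\sum_i\zeta_i\,(\Delta_0A+\Delta_2B_2+\Delta_4B_4),\tag{9}$$

where $\zeta_i$ is a smooth angular cutoff equal to one near the plane $x_i=0$.

By the two-body equation, the terms in $(H-E)\tilde\Phi$ cancel power by power in $z$ or $p^2$. Apart from terms exponentially small in $\rho$, three kinds remain:

- $V$ times $\beta=B-ZA$ and its $y$ derivatives.
- Terms decaying exponentially in $x$ that contain $z^3A$ or a sixth-order Taylor remainder of the regular part. These are $O(M\rho^{-7})$.
- The truncation terms $x^{3-l}p^6B_l$ and the commutators of $\zeta_i$ with the $l=2,4$ tails. These are $O(M\rho^{-9})$.

Equation (6) then gives, for $1\lesssim\rho\lesssim1/Q$,

$$N_t^*\big((H-E)\tilde\Phi\big)\le CM\rho^{-5}\quad\text{if}\quad\beta=O(M\rho^{-7}),\tag{10}$$

where derivatives of $\beta$ are again understood to cost $1/\rho$. Through fourth order, the pair potential therefore acts as the boundary condition $B=ZA$.

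### B. The exponent

We solve this boundary condition with a series of Bessel functions. A recurrence in the Bessel index was used for zero-range forces in Ref. [13], and series with an energy-dependent index are familiar from two-body power-law potentials [14].

Let $\tan\alpha_i=x_i/y_i$ and $\mathcal I_\nu(\rho)=(2/\kappa)^\nu I_\nu(\kappa\rho)$, which is entire in $E$. The functions

$$\Phi_\nu=\mathcal I_\nu(\rho)\sum_i\frac{\sin[\nu(\pi/2-\alpha_i)]}{x_iy_i\,\sin(\nu\pi/2)}\tag{11}$$

solve the free equation. On $x_1=0$ we have $\alpha_2=\alpha_3=\pi/3$. Hence $yA=\mathcal I_\nu(y)$ and $yB=-X(\nu)\,\nu\mathcal I_\nu(y)/y$, with

$$X(\nu)=\cot\frac{\pi\nu}2\,L(\nu),\qquad L(\nu)=1-\frac8{\sqrt3}\frac{\sin(\pi\nu/6)}{\nu\cos(\pi\nu/2)}.\tag{12}$$

The hyperangular problem at unitarity is self-adjoint. Its eigenvalues $\nu^2$ come from the zeros of $X$ and from free harmonics that vanish on all three planes, which have $\nu\ge6$. The lowest two are $-s_0^2$ and $\nu_1^2$ [1,15]. The zero of $L$ at $\nu=4$ is not a zero of $X$.

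Let $S$ raise the index of $\mathcal I_\nu$ by one, and put $D=S^{-1}+ES/4$. The Bessel recurrences give

$$\nu\mathcal I_\nu/y=D\mathcal I_\nu,\qquad(\partial_y^2+E)\mathcal I_\nu=D^2\mathcal I_\nu.$$

For the series $\sum_nb_n\Phi_{is+n}$, the condition $B=ZA$ becomes

$$Xb=Ub,\qquad U=\frac1aD^{-1}-\frac{r_s}2D-vD^3\equiv\sum_{n\ \mathrm{odd}}U_nS^n.\tag{13}$$

Here $X$ is diagonal with entries $X(is+n)$, and $D^{-1}=S(1+ES^2/4)^{-1}$ is expanded in $E$.

In the norm $\sum|b_n|R^n$ with $1\ll R\ll1/Q$, we have $\|U\|\le C(QR+1/R)\ll1$. For $s$ near $s_0$ and $n\ne0$, the numbers $1/X(is+n)$ are bounded, because the zeros of $X$ have real $\nu^2$ and $L\to1$ as $|n|\to\infty$. With $b_0=1$, the equations for $n\ne0$ are therefore solved by a convergent iteration. The equation for $n=0$ then reads

$$L_0=\sum_{m\ge1}(-1)^m\sum_{n_1,\dots,n_{2m-1}\ne0}\frac{U_{n_1}U_{n_2-n_1}\cdots U_{-n_{2m-1}}}{L_{n_1}\cdots L_{n_{2m-1}}},\qquad L_n=L(is+n).\tag{14}$$

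The sign $(-1)^m$ arises because the cotangents in Eq. (12) at even and odd $n$ have product $-1$.

Reversing a path and changing the signs of its $n_i$ conjugates its contribution. Both sides of Eq. (14) are thus real for real $s$. Since $s_0$ is a simple zero of $L_0$, there is a unique real solution $s$ near $s_0$, analytic in $1/a$, $E$, $r_s$ and $v$. Finitely many paths contribute at each order in the range. Through second order,

$$L_0=\Big(\frac{r_s}a-\frac{r_s^2E}8\Big)\mathrm{Re}\frac1{L_1}+\frac{r_s^2}{2a^2}\,\mathrm{Re}\frac1{L_1^2L_2},$$

and therefore

$$s=s_0+s_1\frac{r_s}a+s_2\frac{r_s^2}{a^2}-\frac{s_1}8r_s^2E+O(Q^3),\tag{15}$$

$$s_1=\frac{\mathrm{Re}\,L_1^{-1}}{L_0'},\qquad s_2=\frac{2s_1(\mathrm{Re}\,L_1^{-1})'+\mathrm{Re}(L_1^{-2}L_2^{-1})-s_1^2L_0''}{2L_0'}.\tag{16}$$

Primes denote $d/ds$, and everything is evaluated at $s_0$. Equation (12) gives $L_0'=1.3528$, $L_0''=-1.5316$, $L_1^{-1}=0.4773+0.5477i$, $L_2^{-1}=0.5449+0.0483i$ and $(\mathrm{Re}\,L_1^{-1})'=0.885$. Hence $s_1\approx0.353$ and $s_2\approx0.277$.

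We define the range-corrected Efimov wave by

$$\mathcal F=\sum_{n\ge-4}b_n\Phi_{is+n}.\tag{17}$$

The sum converges, since $|b_n|\le(CQ)^n$ for $n>0$. For $1\lesssim\rho\lesssim1/Q$ it has size $O(1)$, and omitting $n\le-5$ leaves $\beta=O(\rho^{-7})$. By Eq. (10), $(H-E)\tilde{\mathcal F}$ has $N_t^*=O(\rho^{-5})$. The explicit terms of this residual are smooth in the parameters. Each $\partial_\gamma$ costs at most a factor $\rho$, and each $\partial_E$ at most $\rho^2$.

### C. The short-distance phase

Let $\chi(\rho)$ vanish for $\rho<1$ and equal one for $\rho>2$. Denote $H$ and $\tilde{\mathcal F}$ at $Q=0$ by $H_*$ and $\tilde{\mathcal F}_*$. Appendix 4 proves two facts.

First, every solution of $H_*\Psi=0$ with bounded $N_t$ equals $\chi\,\mathrm{Im}(\eta\tilde{\mathcal F}_*)$, for some complex $\eta$, plus a remainder with $N_t=O(\rho^{-\mu})$.

Second, suppose that $N_t^*(g)=O(\rho^{-\tau})$ with $0<\tau<\nu_1$, and that $g$ is orthogonal to all these solutions. Then, for any $\tau'<\tau$, the equation $H_*u=g$ has a solution with $N_t(u)=O(\rho^{-\tau'})$.

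The real solutions with bounded $N_t$ form a one-dimensional space. Indeed, condition (i) excludes $\eta=0$, and any two solutions have zero Wronskian, so their amplitudes $\eta$ have the same phase modulo $\pi$. If there were no solution, the second fact would let us correct $\chi\,\mathrm{Im}\tilde{\mathcal F}_*$ into one. We call the solution $\Psi_0$ and define $\kappa_*$ by $\eta=(\kappa_*/2)^{is_0}$.

For $Q\ne0$ we set

$$\Psi_{\rm in}=\chi\,\mathrm{Im}\big[e^{i\Theta}(\kappa_*/2)^{is}\tilde{\mathcal F}\big]+\sum_{j+2m\le4}\gamma^jE^mu_{jm},\qquad N_t(u_{jm})=O(\rho^{j+2m-\mu}),\tag{18}$$

starting from $\Psi_0$ at order zero. We require the coefficients of $\gamma^jE^m$ in $(H-E)\Psi_{\rm in}$ to vanish. This gives

$$H_*u_{jm}=g_{jm}-\theta_{jm}\,H_*\big[\chi\,\mathrm{Re}(\eta\tilde{\mathcal F}_*)\big],\tag{19}$$

where $g_{jm}$ is known from lower orders.

As maps from $N_t$ to $N_t^*$, multiplication by a $\gamma$ derivative of the potentials costs $\rho$ and multiplication by a constant costs $\rho^2$. By induction, $N_t^*(g_{jm})=O(\rho^{j+2m-\mu})$, which decays because $j+2m\le4<\mu$. The overlap of $\Psi_0$ with the coefficient of $\theta_{jm}$ is the Wronskian of the two real Efimov waves, and is not zero. Exactly one value of $\theta_{jm}$ thus makes the right side of Eq. (19) orthogonal to $\Psi_0$, and the second fact supplies $u_{jm}$.

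This defines the polynomial (3). The terms left over have $j+2m\ge5$, so

$$N_t^*\big((H-E)\Psi_{\rm in}\big)\le C(Q\rho)^5\rho^{-\mu},\qquad Q\rho\lesssim1.\tag{20}$$

## III. Atom-dimer scattering

### A. The universal functions

At distances of order $a_B$ we solve $B=ZA$ by expanding in the range, counting $r$ as first order and $v$ as third. Fix a phase $\vartheta$ and let $G^{(n)}$ be the term of order $n$ in

$$G=\mathrm{Im}\big[e^{i\vartheta}(\gamma/2)^{is}\mathcal F\big].$$

For $0\le n\le4$ we seek free solutions $\Phi^{(n)}$ on $0<\rho<\infty$ such that

$$B^{(n)}+\gamma A^{(n)}=\tfrac12rzA^{(n-1)}+vz^2A^{(n-3)}.\tag{21}$$

For $\gamma\rho\lesssim1$ the difference $w^{(n)}=\Phi^{(n)}-G^{(n)}$ must have size $(\gamma\rho)^\mu\rho^{-n}$. At infinity, up to exponentially small terms, $\Phi^{(n)}$ must be a dimer wave

$$\sum_i\frac{e^{-\gamma x_i}}{x_iy_i}\Big(d_c\cos qy_i+d_s\frac\gamma q\sin qy_i\Big).\tag{22}$$

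This form includes the limit $q=0$.

Each step is an inhomogeneous zero-range problem. Its source decays exponentially, because $z$ annihilates the dimer wave. Near the origin $G^{(n)}$ already satisfies Eq. (21), so the source for $w^{(n)}$ has $N_t^*=O((\gamma\rho)^\mu\rho^{-n})$, with $\mu-n>0$. By Appendix 4, the only possible obstruction is a zero-range bound state at the energy $E$. Appendix 5 excludes such a state under condition (ii). Hence the $\Phi^{(n)}$ exist.

For the same reason, $\mathbf d=(d_c,d_s)$ cannot vanish at order zero for any $\vartheta$. The $\Phi^{(n)}$ are also unique. A difference of two choices has zero Wronskian with $\Phi^{(0)}$ for all $\vartheta$, so it has $\mathbf d=0$ and must vanish.

The dimer amplitudes of $\Phi=\sum_{n\le4}\Phi^{(n)}$ therefore have the form

$$\mathbf d_T=\mathsf M\begin{pmatrix}\cos\vartheta\\ \sin\vartheta\end{pmatrix},\tag{23}$$

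with a real matrix $\mathsf M$ that is invertible for small $\gamma$. By dimensional analysis, $\mathsf M$ is a polynomial in $r\gamma$ and $v\gamma^3$ whose coefficients depend only on $ka_B$. We define

$$C_1=\frac2{\sqrt3}\frac{\mathsf M_{11}\mathsf M_{21}+\mathsf M_{12}\mathsf M_{22}}{\mathsf M_{11}^2+\mathsf M_{12}^2},\qquad C_2=-\frac2{\sqrt3}\frac{\det\mathsf M}{\mathsf M_{11}^2+\mathsf M_{12}^2},\qquad\tan\varphi=\frac{\mathsf M_{11}}{\mathsf M_{12}}.\tag{24}$$

Since $ka_B\cot\delta=2d_s/(\sqrt3\,d_c)$, the amplitudes (23) correspond to $ka_B\cot\delta=C_1+C_2\cot(\vartheta+\varphi)$.

### B. Matching

Choose $\vartheta=s\ln(\kappa_*a_B)+\Theta$, so that the first term of Eq. (18) is $\chi\tilde G$. Let $w=\sum_nw^{(n)}$ and define

$$\Psi_T=\begin{cases}\Psi_{\rm in}+\chi\tilde w,&Q\rho<1,\\ \tilde\Phi,&Q\rho>2,\end{cases}\tag{25}$$

with a smooth interpolation in between. There the two expressions differ by the $u_{jm}$ terms, which are $O(Q^\mu)$, and by the terms of $G$ beyond fourth order, which are $O(Q^5)$.

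For $1\lesssim\rho\lesssim1/Q$ the function $w$ has size $(Q\rho)^\mu$ and satisfies $B=ZA$ through fourth order. Equations (10) and (20) give

$$N_t^*\big((H-E)\Psi_T\big)\le C\big[(Q\rho)^5\rho^{-\mu}+(Q\rho)^\mu\rho^{-5}\big].\tag{26}$$

The sum over shells is geometric and is $O(Q^\mu)$. For $Q\rho>2$, Eq. (9) turns $e^{-\gamma x}/x$ into the exact dimer function $\psi_D(x)$. The residual there is $O(Q^5)$ and decays exponentially in $Q\rho$.

Let $\Psi$ be the exact real scattering solution, with amplitudes $\mathbf d$. Green's theorem gives Kato's identity [16],

$$\big|\langle\Psi,(H-E)\Psi_T\rangle\big|=12\pi\gamma\|\psi_D\|^2\,|\det(\mathbf d,\mathbf d_T)|,\tag{27}$$

where $\gamma\|\psi_D\|^2\to2\pi$. Appendix 6 shows that $N_t(\Psi)\le C|\mathbf d|$ for $Q\rho\lesssim1$, and Appendix 3 controls larger distances. The left side of Eq. (27) is therefore at most $CQ^\mu|\mathbf d|$.

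Thus $\mathbf d$ and $\mathbf d_T$ are parallel up to an angle $O(Q^\mu)$. Because $\mathsf M$ is invertible, this angle is equivalent to a change $O(Q^\mu)$ in $\vartheta$. This proves Eq. (2), uniformly on the interval of condition (ii).

### C. The shift

Put $\Gamma=\kappa_*\theta_{10}/s_0$. To first order,

$$\vartheta\simeq s_0\ln\!\Big[\kappa_*a_B+\Gamma+\frac{s_1}{s_0}\,\kappa_*r_s\ln(\kappa_*a_B)\Big].\tag{28}$$

The constant is the shift of Ref. [3]. The logarithm is the running of Ref. [7], and Eq. (16) gives $s_1/s_0=0.3507$, in agreement with the numerical value $0.351$ found there.

The rest of the first-order correction lies in $C_1,C_2,\varphi$ and has no free parameter. Normalize the zero-range solution by $u=yA^{(0)}\to\sin(qy+\delta^{(0)})$, and rescale $G$ by the same factor. Green's theorem for $\Phi^{(0)}$ and $\Phi^{(1)}$ gives the change of the phase shift at fixed $\vartheta$,

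$$\delta^{(1)}=-\frac\gamma q\lim_{\rho_0\to0}\left[r\int_{\rho_0}^\infty u\,(u''+q^2u)\,dy+\frac1{24\pi^2}\oint_{\rho=\rho_0}\big(G^{(0)}\partial_\rho G^{(1)}-G^{(1)}\partial_\rho G^{(0)}\big)\right].\tag{29}$$

This is a range correction of the type introduced in Ref. [4], with its subtraction fixed explicitly by Eq. (17).

## IV. Trimers and atom-dimer resonances

Consider now energies below the continuum, with $\gamma/\kappa$ in a compact subset of $(-\infty,1)$. We omit any values at which the zero-range problem has a bound state with no Efimov wave at the origin. By Appendix 5 such values, if they exist, are isolated and positive.

The argument of Sec. II C applies to Eq. (21), with the origin in place of infinity. There is one decaying solution at order zero, and at each higher order the solvability condition fixes one correction to its phase. Near the origin the decaying solution thus behaves as $\mathrm{Im}[e^{i\vartheta_b}(\kappa/2)^{is}\mathcal F]$, with a universal phase $\vartheta_b(\gamma/\kappa;r\kappa,v\kappa^3)$.

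Let $\Psi$ be an exact trimer, normalized by $\sup_tN_t=1$. Build $\Psi_T$ as in Eq. (25) from the decaying solution, with the sign that best matches $\Psi_{\rm in}$. The phase of $\Psi_{\rm in}$ is now $\vartheta=s\ln(\kappa_*/\kappa)+\Theta$, and the mismatch adds a source at $Q\rho\sim1$. By Appendix 6, $\Psi$ tends there to a nonzero multiple of the zero-range trimer. Its overlap with the added source is a Wronskian, proportional to $[1+o(1)]\sin(\vartheta-\vartheta_b)$. Since $\langle\Psi,(H-E)\Psi_T\rangle=0$,

$$s\ln(\kappa_*/\kappa)+\Theta-\vartheta_b=n\pi+O(Q^\mu).\tag{30}$$

Conversely, when the phases match, $\Psi_T$ has $L^2$ norm of order $1/Q$ and a residual $O(Q^\mu)$ in $H^{-1}$. The spectral theorem then gives an eigenvalue within $O(Q^{\mu+1})$ of $E$.

Equations (2) and (30) contain the same $s$ and the same $\Theta$. In particular, the single constant $\Gamma$ fixes all first-order corrections to both bound states and scattering, as the fits of Ref. [3] suggested.

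At unitarity $\vartheta_b$ can be found exactly. In terms of $\hat b_n=(2/\kappa)^nb_n$ we have $D=\kappa(S^{-1}-S)/2$. For $1/a=0$, both sides of Eq. (13) change sign under $(s,n)\to(-s,-n)$, so that $\hat b_{-n}=\hat b_n^*$. It follows that, order by order in the range, $\mathrm{Im}[(\kappa/2)^{is}\mathcal F]$ contains Bessel functions only in the combinations

$$I_{is+n}-I_{-is-n}\propto K_{is+n}.$$

These decay at infinity, so $\vartheta_b=0$. The spectrum $E_n=-\kappa_n^2$ therefore obeys

$$s(E_n)\ln(\kappa_*/\kappa_n)+\theta_{01}E_n+\theta_{02}E_n^2=n\pi+O(\kappa_n^\mu).\tag{31}$$

This identifies $\kappa_*$ with the usual three-body parameter. It also shows that the third-order correction vanishes, in addition to the first-order one [5]. With $\bar\kappa_n=\kappa_*e^{-n\pi/s_0}$, Eq. (15) gives

$$\frac{\kappa_n}{\bar\kappa_n}=1+\Big(\frac\sigma8\,n\,r_s^2-\frac{\theta_{01}}{s_0}\Big)\bar\kappa_n^2+O(n^2\bar\kappa_n^4),\qquad\sigma=\frac{\pi s_1}{s_0^2}\approx1.095.\tag{32}$$

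Deviations quadratic in the range were observed numerically for large negative $r_s$ in Ref. [17]. Equation (32) shows that they are enhanced by a factor $n$ with a universal coefficient.

Finally, Eq. (2) at $k=0$ gives $-a_B/a_{AD}$, where $a_{AD}$ is the atom-dimer scattering length. Its poles occur when the cotangent equals $-C_1/C_2$. Their positions $a=a_{*,n}$ therefore satisfy

$$\ln(\kappa_*a)=\frac{n\pi}s+\sum_{j=0}^4\frac{h_j}{a^j}+O(a^{-\mu}),\qquad\frac\pi s=\frac\pi{s_0}-1.095\,\frac{r_s}a-0.614\,\frac{r_s^2}{a^2}+\cdots,\tag{33}$$

with constants $h_j$ independent of $n$. Here $s$ is evaluated at $E=-\gamma^2$. The first-order term reproduces the relation of Ref. [7], including its numerical constant $1.095$. Equation (14) fixes the explicit dependence on $n$ at the next three orders.

## V. Conclusions

We have derived from the Schrödinger equation a finite-range form of Efimov's law that holds through fourth order in the range. The range enters through the exponent $s$, the universal functions $C_1,C_2,\varphi$ and the polynomial phase $\Theta$. The empirical shift [3] and the running three-body parameter [7] are the first-order terms of $\Theta$ and $s$. At fixed $a$, three short-distance constants suffice through fourth order, namely the coefficients of $1$, $E$ and $E^2$ in the phase.

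The error exponent is set by the second hyperangular channel. We expect it to be optimal but have not proved this. The corrections to $C_1,C_2,\varphi$ are determined by Eqs. (21)–(24) but have not been tabulated here. The derivation does not cover van der Waals tails, deeply bound dimers or particles with spin. In particular, nucleon-deuteron scattering has further hyperangular channels and needs a separate analysis.

## Appendix: Estimates

All bounds are uniform for small $Q$ and for $\gamma/\kappa$ in the compact sets specified above. They also apply to the zero-range problem $B=-\gamma A$, with $f=1/x$ and shells of all integer $t$. In that case a source may include a boundary term $\beta$, for which $N_t^{*2}\le C\int y|\beta|^2d^3y$.

**1. Local estimates.** We use the ground-state representation [18]. For $\Psi=Jw$,

$$\langle\Psi,H\Psi\rangle=\int J^2|\nabla w|^2+\int\frac{HJ}J|\Psi|^2,$$

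$$HJ=\sum_i(V-V_{\gamma=0})(x_i)f(x_i)+\sum_{i\ne j}V(x_i)f(x_j)+WJ.$$

Thus $|HJ/J|\le C\omega$ for $Q\rho\lesssim1$. For $x>1$ the measure $f^2d^3x$ is comparable to $dx\,d\hat{\mathbf x}$. The one-dimensional trace inequality, with Poincaré's inequality for $x<2$, gives

$$\int e^{-x_i/2}|\Psi|^2\le C\int\big(d\,J^2|\nabla w|^2+|\Psi|^2/d\big),\qquad2\le d\le\rho/4.$$

Taking $d\sim\rho$ yields $\int\omega|\Psi|^2\le CN_t^2$, and Eq. (6) follows by duality. Taking $d$ to be a small multiple of $\rho$ lets the gradient term absorb the potential term. At bounded $\rho$ both statements are immediate. Testing $(H-E)\Psi=g$ with a cutoff times $\Psi$ then gives

$$N_t(\Psi)\le C\sum_{|t'-t|\le1}\big[\|\Psi/\rho\|_{L^2(\Omega_{t'})}+N_{t'}^*(g)\big].\tag{A1}$$

Now take solutions with bounded $N_t$ and sources tending to zero on shells of radius $R\to\infty$, with $QR$ bounded, and rescale to $R=1$. The trace inequality bounds the squared $L^2$ norm within a distance $\varepsilon$ of a plane by $C\varepsilon$. Rellich's theorem applies elsewhere. A subsequence therefore converges in $L^2$, and so do the traces of $w$.

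The two-body equation gives $\int Vf\,d^3x=\int(\partial_\gamma V)f^2d^3x=-4\pi$ at $\gamma=0$. The potential term consequently tends to

$$-4\pi\sum_i\int\Big(\gamma+\frac4{\sqrt3\,y_i}\Big)|w(0,\mathbf y_i)|^2d^3y_i,$$

and likewise for its bilinear version. The corresponding natural boundary condition is $B=-\gamma A$, so the limit is a zero-range solution.

Near one plane the zero-range problem is invariant under translations in $\mathbf y$. Applying Eq. (A1) to difference quotients bounds all $y$ derivatives. After subtracting enough Taylor terms of $(\cos px/x)A$, interior elliptic regularity bounds the derivatives of the regular part. This turns the bounds on $N_t(w^{(n)})$ into the size bounds used in Sec. III.

**2. The region $1\ll\rho\ll1/Q$.** Let $\chi_t(\rho)$ rise from 0 to 1 across $\Omega_t$. For real $\Psi$ with $(H-E)\Psi=g$, define the Wronskian

$$\mathcal W_t=\int\nabla\chi_t\cdot(\tilde{\mathcal F}\nabla\Psi-\Psi\nabla\tilde{\mathcal F}).$$

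By Green's theorem and Eq. (10), it changes between neighboring shells by at most $C(N_t^*(g)+\rho^{-5}N_t)$, with the norms taken on the shells involved.

For $\mu<\mu'<\nu_1$ there are $T$, $R$ and $C$ such that, for $R<\rho<1/(RQ)$,

$$N_t\le e^{-\mu'T}\max_{|t'-t|\le T}N_{t'}+C|\mathcal W_t|+C\max_{|t'-t|\le T}N_{t'}^*(g).\tag{A2}$$

This is a three-annulus inequality of the kind introduced by Simon [19]. Suppose it fails along a sequence with $C,R\to\infty$, and normalize the first maximum to one. By part 1, a subsequence converges to a zero-range solution with $Q=0$. This limit has zero Wronskian with both Efimov waves, so it contains only channels with $\nu\ge\nu_1$.

The angular norm $n(t)$ of $\rho^2\Psi$ then obeys $n''\ge\nu_1^2n$, and is at most $C_0e^{-\nu_1T}$ near the central shell. Equation (A1) gives $\limsup N_t\le C_1e^{-\nu_1T}$, with $C_1$ independent of $T$. For large $T$ this contradicts $N_t>e^{-\mu'T}$.

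Multiplying Eq. (A2) by $e^{-\mu|t-t_0|}$ and taking the supremum over $t$ gives

$$N_{t_0}\le C\sup_te^{-\mu|t-t_0|}\,\Xi_t.\tag{A3}$$

Here $\Xi_t=|\mathcal W_t|+N_t^*(g)$, to which $N_t$ is added within $T$ shells of either end. An end at infinite $|t|$ contributes nothing if $N_t$ grows more slowly than $e^{\mu|t|}$.

**3. Large distances.** Rescale to $Q=1$. Split the region $\rho>R$ by an angular partition of unity into three cones around the planes and a free remainder. We use weights $e^{\pm\varepsilon\varrho}$ with small $\varepsilon$, where $\varrho\sim\rho$ is homogeneous and equals $y_i$ in cone $i$.

In each cone the other potentials are exponentially small. On states orthogonal to the dimer, and in the free remainder, the operator is bounded below by $\kappa^2$. Its inverse is therefore bounded in both weighted energy norms. The commutators with the partition are $O(1/R)$, and the dimer function is exponentially small on their support. They are absorbed by a Neumann series for large $R$.

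The dimer component obeys $-u''-q^2u=$ (a decaying source), which we integrate from infinity. Hence, if $\Psi$ grows no faster than $e^{\varepsilon\varrho}$ and $g$ decays like $e^{-\varepsilon\varrho}$, then $\Psi$ is a dimer wave plus a remainder decaying like $e^{-\varepsilon\varrho}$. Both $|\mathbf d|$ and the remainder are bounded by the weighted norm of $g$ and the norm of $\Psi$ near $\rho=R$. Below the continuum the dimer wave is absent.

**4. Solvability.** At $Q=0$ use the norms

$$\|\Psi\|^2=\sum_t\rho^{-2\tau}N_t^2,\qquad\|g\|_*^2=\sum_t\rho^{-2\tau}N_t^{*2},\qquad0<\tau<\mu.$$

Estimate $\mathcal W_t$ by summing its increments outward. Equations (A1) and (A3) give

$$\|\Psi\|\le C\|H_*\Psi\|_*+C\|\Psi\|_{L^2(K)}$$

for a bounded set $K$. The last term is compact, so $H_*$ has closed range. By the closed range theorem, $H_*u=g$ is solvable in the dual, decaying, weight exactly when $g$ annihilates the kernel.

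For an element of the kernel, $\mathcal W_t$ converges as $t\to\infty$. Subtract the combination $\chi\,\mathrm{Im}(\eta\tilde{\mathcal F}_*)$ that has the same limit. By Eq. (A3) the remainder has bounded $N_t$. Its Wronskian is then $O(\rho^{-5})$, and a second use of Eq. (A3) gives $N_t=O(\rho^{-\mu})$. This proves the two facts used in Sec. II C.

For the zero-range problem use the weight $\rho^\tau$ near the origin and $e^{\varepsilon\varrho}$ at infinity. Sum the increments of $\mathcal W_t$ inward, and apply part 3 at infinity. The same estimate follows, with $K$ a compact shell. The kernel now consists of exponentially decaying solutions that are at most an Efimov wave at the origin. These are the zero-range bound states for some $\kappa_*$. A source orthogonal to them, which vanishes like $\rho^\tau$ at the origin and decays exponentially, yields a solution that vanishes like $\rho^{\tau'}$ for $\tau'<\tau$. By part 3 this solution has the form (22).

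**5. Zero-range bound states.** Suppose a bound state in the atom-dimer continuum, or at its threshold, has a nonzero Efimov wave. Every scattering solution has zero Wronskian with it. For all inequivalent values of $\kappa_*$, the scattering solution then has no Efimov wave, and its phase shift does not depend on $\kappa_*$. This means $c_2=0$, contrary to condition (ii).

Suppose instead that a bound state has no Efimov wave. Let $\hat A$ be the Fourier transform of $A$, and put $\psi(\xi)=\sinh2\xi\,\hat A(\kappa\sinh\xi)$. Then $\psi\in L^2(\mathbb R)$, and the Skorniakov–Ter-Martirosian equation reads [20]

$$L(\partial_\xi)\psi=\frac\lambda{\cosh\xi}\,\psi,\qquad\lambda=\gamma/\kappa.\tag{A4}$$

Let $P=-i\partial_\xi$. The virial identity for dilations of $\xi$ is

$$\Big\langle P\frac{d}{dP}L(iP)\Big\rangle=\lambda\Big\langle\frac{\xi\tanh\xi}{\cosh\xi}\Big\rangle.$$

The left side is positive, since $L(iP)$ increases with $|P|$ by the inequality $\coth x-1/x<\tanh x$. This excludes $\lambda\le0$.

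For $\lambda\ge1$ write

$$\psi=\frac{\cosh\xi}{\cosh\xi-\lambda}\,(1-L)\psi.$$

The symbol of $1-L$ decays like $e^{-\pi|P|/3}$, so each use of this equation widens the strip of analyticity of $\psi$ by $\pi/3$. Real poles are absent because $\psi\in L^2$, and the next zeros of the denominator have $|\mathrm{Im}\,\xi|=2\pi$. Thus $\psi(\xi+i\pi)$ is an $L^2$ solution of Eq. (A4) with $-\lambda$, and must vanish.

For $0<\lambda<1$, apply the principal-value inverse of $L$ to Eq. (A4). For the function $\psi/\sqrt{\cosh\xi}$, the resulting operator is the invertible multiplier $1-\lambda/\cosh\xi$ plus $\lambda$ times a compact operator. By the analytic Fredholm theorem, solutions can occur only at isolated $\lambda$.

**6. Bound on the exact solution.** Take exact scattering or bound states with $Q\to0$, normalized so that $\sup N_t=1$ over $Q\rho\le2R$. By parts 1 and 3, a subsequence rescaled to $Q=1$ converges to a zero-range solution, and the amplitudes $\mathbf d$ converge with it.

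Suppose this limit is zero. Then $N_t$ and $\mathcal W_t$ tend to zero at $Q\rho\sim1$. Summing increments inward gives $|\mathcal W_t|\le o(1)+C\rho^{-5}$, and Eq. (A3) gives $N_t\le o(1)+C\rho^{-\mu}$. The supremum is therefore attained at bounded $\rho$. Without rescaling, a subsequence then converges to a nonzero solution of $H_*\Psi=0$ with $N_t=O(\rho^{-\mu})$. This solution is normalizable, contrary to condition (i).

The rescaled limit is thus nonzero. In the scattering case it has $\mathbf d\ne0$ by part 5. Hence $N_t(\Psi)\le C|\mathbf d|$ for $Q\rho\le2R$.
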